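\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title{Classical Solutions of the Master Equation\\ for Stochastic Control with Delayed Information}
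\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic control problems in which the action at time $t$ may use only the observations made up to time $t-h$. Saporito and Zhang associated with these problems a nonlinear path-dependent master equation. They solved it for state independent coefficients when the horizon $T$ is at most $h$, and in one linear-quadratic example with $T=2h$. We prove that, in any dimension and on any horizon, the equation has a unique classical solution and the problem has a unique optimal closed-loop control as soon as the delay is small. The coefficients may be nonlinear, and no concavity in the state is needed. The volatility may be controlled, provided the problem without delay has a smooth solution with a nondegenerate interior maximizer. For concave data the delay is arbitrary. For the model with quadratic control cost we find a necessary and sufficient condition, which shows that the restriction on the delay cannot be removed in general. Continuity in the measure is understood in the adapted Wasserstein sense; we show that it fails in the ordinary sense.
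\end{abstract}

\textbf{AMS:} 60H30, 93E20, 49L12.

\section{Introduction}

Fix a horizon $T>0$ and a delay $h>0$. We study the problem
\begin{equation}\label{problem}
\sup_\al \E\Big[g(X_T)+\int_0^T f(s,X_s,\al_s)ds\Big],\qquad dX_s=b(s,X_s,\al_s)ds+\sigma(s,X_s,\al_s)dW_s,
\end{equation}
where $\al_s$ is a function of the path $X_{[0,(s-h)^+]}$. Saporito and Zhang \cite{SZ} showed that the problem is time consistent when the state variable is the law $\mu$ of the past path. A smooth value function $V(t,\mu)$ then solves the master equation
\[
\pa_tV+\E^\mu\Big[\sup_{a}\E^\mu\Big[b\cdot\pa_\mu V+\tfrac12\sigma\sigma^\top\!:\pa_\omega\pa_\mu V+f\,\Big|\,\cF_{(t-h)^+}\Big]\Big]=0 .
\]
Their existence theorem \cite[Theorem 3.1]{SZ} concerns the case $T\le h$, with $\sigma=I$ and with $b,f$ independent of $x$. It requires either that $T$ be small, or that $d=1$ and the data satisfy a convexity condition. For $T>h$ they treated one scalar linear-quadratic example. They left open the case of general coefficients, as well as the extension to $T>h$ of their results on classical solutions and on the existence of optimal controls.

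We address these questions as follows.
\begin{itemize}
\item A small \emph{delay} suffices, whatever the horizon (Theorem \ref{thm-small}). If only the drift is controlled, this holds under conditions on the data alone, with any compact convex control set. If the volatility is controlled too, it holds whenever the usual HJB equation has a smooth solution with a nondegenerate interior maximizer.
\item For concave data, all $d$, $T$ and $h$ are allowed (Theorem \ref{thm-concave}).
\item It is false that a classical solution exists for every delay. For the model with quadratic control cost, it exists if and only if an explicit number $\chi=\chi(g,T,h)$ is less than $1$ (Theorem \ref{thm-sharp}).
\end{itemize}
Whenever we construct a solution, we also obtain a unique optimal control, and hence a unique solution of the associated conditional McKean--Vlasov equation.

The notion of solution needs one adjustment. When $T>h$ the value depends on conditional laws, and it need not be continuous for the Wasserstein distance $\mathcal W_2$, even for concave data (Example \ref{ex-disc}). Thus the class used in \cite{SZ} may contain no solution at all. We keep the derivatives and the It\^o formula of \cite{SZ,WZ}, and we test continuity along bicausal couplings.

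The proofs rest on the observation that the controls on $[t,t+h]$ are already determined at time $t$. Let $U(t,x,\theta)$ be the optimal reward when these pending controls equal $\theta$. We show that the master equation is classically solvable if $U$ is strongly concave in $\theta$ and sufficiently regular in $x$. We then verify these properties by backward induction over about $T/h$ intervals of length $h$. The main difficulty is to keep the estimates independent of the number of intervals.

Section \ref{sec-main} states the results, and Section \ref{sec-pending} reduces them to properties of $U$. Sections \ref{sec-drift} and \ref{sec-vol} treat drift control and volatility control, and Section \ref{sec-quad} treats the quadratic model.

\subsection{Comparison to related problems and methods}

The closest work is \cite{SZ}. Wu and Zhang \cite{WZ} developed the functional It\^o calculus and a viscosity theory for path-dependent master equations, in a class of $\mathcal W_2$-continuous functions. Bellman equations on spaces of measures are derived in \cite{BCFP} for noisy observations and in \cite{GZ} for problems in which the information is controlled. These works do not give classical solutions for \eqref{problem}.

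Adding pending decisions to the state is a standard device, see Bruder and Pham \cite{BP}. It turns \eqref{problem} into a problem with a pointwise delay in the control. For such problems, Gozzi and Masiero \cite{GM1,GM2} obtained regular solutions of the HJB equation for linear dynamics with additive noise. For $C^{1,1}$ regularity of value functions in Hilbert spaces, see de Feo, \'Swi\k{e}ch and Wessels \cite{FSW}. We are not aware of an earlier regularity result for small delay with nonlinear dynamics and nonconcave rewards.

Several tools are borrowed. Bicausal couplings are a familiar remedy for the discontinuity of value functions \cite{BBBE}, and Lemma \ref{lem-static} is close in spirit to the sensitivity analysis of Bartl and Wiesel \cite{BW}. Backward induction with an a priori Lipschitz bound follows the strategy of \cite{De,CCD}. Section \ref{sec-vol} uses the adjoint equation of the maximum principle under partial information \cite{BO}, and Section \ref{sec-quad} uses Artstein's predictor \cite{Ar}.

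We do not treat path-dependent coefficients, controlled volatility with a binding control constraint, or the nonconvex Hamiltonians allowed in \cite[Theorem 3.1]{SZ}, which do not come from a maximization problem. Outside the quadratic model our conditions are only sufficient.

\section{The Master Equation and the Main Results}\label{sec-main}

\subsection{The control problem}

Let $\Omega=C([0,T];\R^d)$, with canonical process $X$ and natural filtration $\{\cF_s\}$. Let $\cP_2$ be the set of laws $\mu$ on $\Omega$ with $\E^\mu\sup_s|X_s|^2<\infty$, and let $\mu_{[0,t]}$ be the law of $X_{\cdot\wedge t}$. For any filtration $\{\cF_s\}$ we write
\[
\cG_s:=\cF_{(s-h)^+},\qquad \cG_{s+}:=\bigcap_{r>s}\cG_r,\qquad t^h:=(t+h)\wedge T .
\]
A process is \emph{delayed} if it is $\{\cG_s\}$-progressively measurable. All delays $h\ge T$ give the same problem, so in the proofs we take $h\le T$.

The control set $A$ is a compact convex subset of a Euclidean space. We call a function of $(t,x,a)$ \emph{smooth} if it is continuous and its derivatives in $(x,a)$ of every positive order are bounded and continuous. Throughout the paper we impose:

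\begin{assumption}\label{as-0}
The functions $b,\sigma,f,g$ are smooth, and $b,\sigma$ are bounded.
\end{assumption}

Let $\al$ be a delayed $A$-valued process on $\Omega$. Start from a path $X_{[0,t]}$ with law $\mu_{[0,t]}$ and an independent $d$-dimensional Brownian motion $W$. The state equation in \eqref{problem} has a unique strong solution on $[t,T]$, constructed successively on intervals of length $h$. Denote its law by $\PP^{t,\mu,\al}$, and set
\[
V(t,\mu):=\sup_\al J(t,\mu,\al),\qquad J(t,\mu,\al):=\E^{\PP^{t,\mu,\al}}\Big[g(X_T)+\int_t^Tf(s,X_s,\al_s)ds\Big].
\]
Put $\cH(t,x,p,q,a):=b(t,x,a)\cdot p+\frac12\sigma\sigma^\top(t,x,a):q+f(t,x,a)$. For bounded $\cF_t$-measurable $p,q$, put
\[
H(t,\mu,p,q):=\E^\mu\Big[\max_{a\in A}\E^\mu\big[\cH(t,X_t,p,q,a)\,\big|\,\cG_{t+}\big]\Big].
\]
By measurable selection, $H$ is the maximum of $\E^\mu\cH(t,X_t,p,q,\hat a)$ over $\cG_{t+}$-measurable $\hat a$. The master equation is
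\begin{equation}\label{master}
\pa_tV+H(t,\mu,\pa_\mu V,\pa_\omega\pa_\mu V)=0\quad\text{on }[0,T)\times\cP_2,\qquad V(T,\mu)=\E^\mu g(X_T).
\end{equation}
This is the equation of \cite[Theorem 4.7]{SZ}, with $\cG_{t+}$ in place of $\cG_t$. For each $\mu$, these $\sigma$-fields agree up to null sets for all but countably many $t$. We use the right limit because $\pa_t$ is a right derivative and we want the equation to hold at every point.

\subsection{Classical solutions}

Let $P_\tau\varphi(x):=\E\varphi(x+W_\tau)$ be the heat semigroup.

\begin{example}\label{ex-disc}
Take $d=1$, $A=[-1,1]$, $b=a$, $\sigma=1$, $f=-a^2/2$, $g=-\sqrt{1+x^2}$ and any $h<T$. Fix $t$ with $h\vee(T-h)<t<T$, and put $\tau=T-t$ and $z=t-T+h>0$. Let $\mu_\eps$ be the law of $s\mapsto\eta[\eps s+(s-T+h)^+]$, where $\eta=\pm1$ with equal probabilities. Then $\mu_\eps\to\mu_0$ in $\mathcal W_2$. The controls on $[t,T]$ know $\eta$ if $\eps>0$, and are deterministic if $\eps=0$. Hence, with $\psi_\pm(y)=P_\tau g(y\pm z)-y^2/(2\tau)$,
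\[
\lim_{\eps\downarrow0}V(t,\mu_\eps)=\tfrac12(\max\psi_++\max\psi_-)>\tfrac12\max(\psi_++\psi_-)=V(t,\mu_0).
\]
The inequality is strict because $(P_\tau g)'$ is strictly decreasing, so that $\psi_+$ and $\psi_-$ have no common critical point. The same laws show that the explicit value function in \cite[Theorem 4.9]{SZ} is not $\mathcal W_2$-continuous, so its regularity must also be read in a weaker sense.
\end{example}

A continuous adapted process $\zeta$ is \emph{immersed} in a filtration $\{\cF_r\}$ if, for each $r$, the path $\zeta$ and $\cF_r$ are conditionally independent given $\zeta_{[0,r]}$. A coupling of two laws on $\Omega$ is \emph{bicausal} if both coordinates $X,X'$ are immersed in the filtration that they generate together. Restricting $\mathcal W_2$ to such couplings gives the adapted Wasserstein distance.

\begin{definition}\label{def}
A function $V$ on $[0,T]\times\cP_2$ belongs to $C^{1,2}_{ad}$ if there are numbers $\pa_tV(t,\mu)$, $t<T$, and uniformly bounded $\cF_t$-measurable random variables $\pa_\mu V(t,\mu,X)$, $\pa_\omega\pa_\mu V(t,\mu,X)$, defined $\mu$-a.s., with the following properties. All four functions depend on $\mu$ only through $\mu_{[0,t]}$, and:

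(i) For some $C$, all $t$ and all bicausal couplings $\pi$ of $\mu$ and $\mu'$,
\begin{multline*}
\big|V(t,\mu')-V(t,\mu)-\E^\pi[\pa_\mu V(t,\mu,X)\cdot(X'_t-X_t)]\big|\\
+\E^\pi|\pa_\mu V(t,\mu',X')-\pa_\mu V(t,\mu,X)|^2\le C\,\E^\pi|X_t'-X_t|^2 .
\end{multline*}

(ii) Let $t_n\to t$, and let $\pi_n$ be bicausal couplings of $\mu$ and $\mu_n$ with $\E^{\pi_n}\sup_s|X'_s-X_s|^2\to0$. Then $\E^{\pi_n}|\varphi(t_n,\mu_n,X')-\varphi(t,\mu,X)|^2\to0$ for $\varphi=V,\pa_\mu V,\pa_\omega\pa_\mu V$. If $t_n\ge t$, then also $\pa_tV(t_n,\mu_n)\to\pa_tV(t,\mu)$.

(iii) Suppose that, under $\PP\in\cP_2$, $X$ is an It\^o process on $[t_0,T]$ with bounded drift $\beta$ and bounded $c=d\langle X\rangle/ds$. Then $V(\cdot,\PP)$ is absolutely continuous on $[t_0,T]$, and for a.e.\ $s$,
\[
\frac{d}{ds}V(s,\PP)=\pa_tV(s,\PP)+\E^\PP\big[\beta_s\cdot\pa_\mu V(s,\PP,X)+\tfrac12c_s:\pa_\omega\pa_\mu V(s,\PP,X)\big].
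\]
A \emph{classical solution} is an element of $C^{1,2}_{ad}$ satisfying \eqref{master} at every point.
\end{definition}

Taking $\PP=\mu_{[0,t]}$ in (iii) shows that $\pa_tV(t,\mu)$ is the right derivative along the frozen law, as in \cite{SZ}.

\begin{proposition}\label{prop-verif}
Any classical solution equals the value function. If one exists, a control $\al$ is optimal if and only if, with $\PP=\PP^{t,\mu,\al}$,
\begin{equation}\label{MV}
\al_s\in\mathop{\rm argmax}_{a\in A}\E^\PP\big[\cH\big(s,X_s,\pa_\mu V(s,\PP,X),\pa_\omega\pa_\mu V(s,\PP,X),a\big)\,\big|\,\cG_{s+}\big],\qquad ds\times\PP\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde V$ be a classical solution. By (iii) and \eqref{master}, $\tilde V(t,\mu)-J(t,\mu,\al)=\int_t^TD_s(\al)ds$, where
\[
D_s(\al):=H(s,\PP,\pa_\mu\tilde V,\pa_\omega\pa_\mu\tilde V)-\E^\PP\cH(s,X_s,\pa_\mu\tilde V,\pa_\omega\pa_\mu\tilde V,\al_s)\ge0
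\]
depends only on $\al|_{[t,s]}$. Fix $\eps>0$, and call a control on $[t,s]$ good if $\int_t^sD_r\,dr\le\eps(s-t)$. If $s<T$, continue a good control by a $\cG_{s+}$-measurable maximizer $\hat a$ of the Hamiltonian at time $s$. This continuation is delayed. By (ii) and \eqref{master}, $D_r\to0$ as $r\downarrow s$, so the control is good on a longer interval. The union of an increasing sequence of good controls is good. Zorn's lemma therefore gives a good control on $[t,T]$. Hence $\tilde V=V$, and optimality means $D_s=0$ for a.e.\ $s$, which is \eqref{MV}.
\end{proof}

\subsection{The main results}

We say that the problem is \emph{well posed} if $V$ is a classical solution and every $(t,\mu)$ admits an optimal control, unique up to null sets. By Proposition \ref{prop-verif}, the classical solution is then unique. Moreover, the McKean--Vlasov system formed by the state equation and \eqref{MV} has exactly one solution, and it is strong.

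\begin{assumption}[drift control]\label{as-1}
The volatility does not depend on $a$, and $b$ is affine in $a$. For some $\lambda>0$, we have $\sigma\sigma^\top\ge\lambda I$ and $\pa_{aa}f\le-\lambda I$.
\end{assumption}

\begin{assumption}[drift and volatility control]\label{as-2}
The HJB equation without delay,
\[
\pa_tu+\max_{a\in A}\cH(t,x,Du,D^2u,a)=0,\qquad u(T,\cdot)=g,
\]
has a solution such that $u$ and $\pa_tu$ are smooth. For some $\lambda,\rho>0$, we have $\pa_{aa}\cH(t,x,Du,D^2u,a)\le-\lambda I$ for all $(t,x,a)$, and $A$ contains the closed ball of radius $\rho$ around the maximizer $a^*(t,x)$.
\end{assumption}

Assumption \ref{as-2} requires neither ellipticity nor any affine structure.

\begin{theorem}\label{thm-small}
Let Assumption \ref{as-1} or Assumption \ref{as-2} hold. There is $h_0>0$ such that the problem is well posed whenever $h\wedge T\le h_0$. The number $h_0$ depends only on the constants in the assumptions, the dimensions, the diameter of $A$, and an upper bound for $T$. Under Assumption \ref{as-2} we have in addition, with $C$ independent of $h$,
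\begin{equation}\label{rates}
0\le\E^\mu u(t,X_t)-V(t,\mu)\le Ch,\qquad |\pa_\mu V-Du(t,X_t)|+|\pa_\omega\pa_\mu V-D^2u(t,X_t)|\le C\sqrt h .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-concave}
Let Assumption \ref{as-1} hold. Suppose that $b,\sigma$ do not depend on $x$, that $g$ is concave, and that $f+\frac\lambda2|a|^2$ is concave in $(x,a)$. Then the problem is well posed for all $T$ and $h$.
\end{theorem}

\begin{theorem}\label{thm-sharp}
Let $b=a$, $\sigma=I$, $f=-\frac12|a|^2$, and let $A\subset\R^d$ be the closed ball with center $0$ and radius $R\ge\|Dg\|_\infty$. Put $\tau(t):=h\wedge(T-t)$ and
\[
w(t,\cdot):=\log P_{T-t-\tau(t)}\big(\exp P_{\tau(t)}g\big),\qquad \chi:=\sup_{t,x}\ \tau(t)\,\lambda_{\max}\big(D^2w(t,x)\big).
\]
Then \eqref{master} has a classical solution if and only if $\chi<1$, and in that case the problem is well posed. If $\chi>1$, then for some $t$ the function $x\mapsto V(t,\delta_x)$ is not differentiable, where $\delta_x$ is the law of the constant path $x$.
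\end{theorem}

\section{The Problem with Pending Controls}\label{sec-pending}

We use the standard moment and stability estimates for SDEs and BSDEs, see \cite{Zh}, without further comment.

\subsection{Dynamic programming}

Let $\bA:=L^2([0,T];A)$, and for $\theta\in L^2$ put $\|\theta\|_t^2:=\int_t^{t^h}|\theta_s|^2ds$. A control given on a subinterval of $[0,T]$ is extended by a fixed point $a_0\in A$. On any filtered space, $\cC_t$ denotes the set of delayed $A$-valued processes on $[t,t^h]$. Its elements are $\cF_t$-measurable random points of $\bA$, and it is closed and convex in $L^2(ds\times\PP)$.

On a Wiener space with its Brownian filtration, define for $\theta\in\bA$
\[
U(t,x,\theta):=\sup\Big\{\E\Big[g(X_T)+\int_t^Tf(s,X_s,\al_s)ds\Big]:\ X_t=x,\ \al\text{ delayed},\ \al=\theta\text{ on }[t,t^h]\Big\}.
\]
The reward is Lipschitz in $(x,\theta)$, uniformly in $h$ and in the choice of $\al$ after $t^h$. Hence so is $U$.

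\begin{lemma}\label{lem-dpp}
Suppose that $\cF_s=\cF_t\vee\sigma(W_r-W_t:t\le r\le s)$ for $s\ge t$, with $\cF_t$ independent of these increments. Let $X_t=\xi\in L^2(\cF_t)$ and $\gamma\in\cC_t$, and let $\al$ range over the delayed controls equal to $\gamma$ on $[t,t^h]$. Then, for $s\in[t,T]$,
\[
\E\Big[g(X_T)+\int_s^Tf\,dr\,\Big|\,\cF_s\Big]\le U(s,X_s,\al),\qquad
\E U(t,\xi,\gamma)=\sup_\al\E\Big[\int_t^sf\,dr+U(s,X_s,\al)\Big].
\]
\end{lemma}

\begin{proof}
Given $\cF_s$, both $X_s$ and $\al|_{[s,s^h]}$ are constant, and the rest of $\al$ is a delayed function of the later increments of $W$. This gives the inequality.

Next partition the separable space $\R^d\times\bA$ into countably many small Borel sets. For one point of each set, choose an almost optimal continuation that uses only the increments after $s$, and paste these continuations. By the Lipschitz property, the inequality is then attained up to any $\eps>0$, without changing $\al$ on $[t,s^h]$. Applying this at times $t$ and $s$ gives the identity.
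\end{proof}

In particular,
\begin{equation}\label{holder}
|U(t,x,\theta)-U(s,x,\theta)|\le C(1+|x|)|t-s|^{1/2}.
\end{equation}
We shall work with the following two conditions, both of which hold at $t=T$.
\begin{itemize}
\item[(C$_t$)] For some $\kappa>0$ and all $x$, the function $U(t,x,\cdot)+\frac\kappa2\|\cdot\|_t^2$ is concave on $\bA$.
\item[(D$_t$)] $U(t,\cdot,\theta)$ is differentiable, and $|\pa_xU(t,x,\theta)-\pa_xU(t,x',\theta')|\le\Lambda|x-x'|+\Lambda'\|\theta-\theta'\|_t$.
\end{itemize}
When both hold, we write $M(t):=\Lambda+(\Lambda')^2/\kappa$. On any filtered space, set
\[
S_t(\xi):=\sup_{\gamma\in\cC_t}\E U(t,\xi,\gamma),\qquad \xi\in L^2(\cF_t).
\]
On the canonical space under $\mu$, we denote $S_t(X_t)$ by $\hat V(t,\mu)$.

\begin{lemma}\label{lem-static}
Assume {\rm(C$_t$)} and {\rm(D$_t$)}.

(i) There is a unique maximizer $\gamma^\xi$, and $S_t(\xi)-\E U(t,\xi,\gamma)\ge\frac\kappa2\E\|\gamma-\gamma^\xi\|_t^2$ for all $\gamma\in\cC_t$. On the canonical space under $\mu$, with $\xi=X_t$, we denote the maximizer by $\al^{t,\mu}$.

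(ii) In $L^2$, the map $\xi\mapsto\gamma^\xi$ is $\Lambda'/\kappa$-Lipschitz, and $\xi\mapsto p^\xi:=\pa_xU(t,\xi,\gamma^\xi)$ is $M(t)$-Lipschitz. Moreover,
\[
|S_t(\xi')-S_t(\xi)-\E[p^\xi\cdot(\xi'-\xi)]|\le2M(t)\,\E|\xi'-\xi|^2.
\]

(iii) If $\zeta_{\cdot\wedge t}$ is immersed and has law $\mu_{[0,t]}$, then $\gamma^{\zeta_t}=\al^{t,\mu}(\zeta)$ and $S_t(\zeta_t)=\hat V(t,\mu)$.
\end{lemma}

\begin{proof}
Part (i) is the maximization of a continuous, strongly concave function over a closed convex subset of a Hilbert space.

For (ii), add the inequalities in (i) for $\xi$ and $\xi'$. With $\gamma=\gamma^\xi$ and $\gamma'=\gamma^{\xi'}$, this gives
\[
\kappa\E\|\gamma-\gamma'\|_t^2\le\E\big[U(t,\xi,\gamma)-U(t,\xi',\gamma)-U(t,\xi,\gamma')+U(t,\xi',\gamma')\big]\le\Lambda'\E\big[|\xi-\xi'|\,\|\gamma-\gamma'\|_t\big],
\]
and the two Lipschitz bounds follow. Using $\gamma^\xi$ as a competitor for $\xi'$ gives
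\[
S_t(\xi')-S_t(\xi)\ge\E[p^\xi\cdot(\xi'-\xi)]-\tfrac\Lambda2\E|\xi'-\xi|^2.
\]
Exchanging $\xi$ and $\xi'$ gives the upper bound.

For (iii), let $\gamma\in\cC_t$. By immersion, $\E[\gamma_s|\zeta_{[0,t]}]=\E[\gamma_s|\zeta_{[0,(s-h)^+]}]$, so this process has a version that is a delayed function of $\zeta$. By Jensen's inequality it is at least as good as $\gamma$.
\end{proof}

\begin{lemma}\label{lem-block}
If {\rm(C)} and {\rm(D)} hold at time $t^h$, then {\rm(D$_t$)} holds with $\Lambda,\Lambda'\le C(1+M(t^h))$. If they hold on $[t^h,T]$, then the supremum defining $U(t,x,\theta)$ is attained.
\end{lemma}

\begin{proof}
Let $X$ start from $x$ at time $t$ with control $\theta$, and let $\nabla X$ be its derivative in $x$. By Lemmas \ref{lem-dpp} and \ref{lem-static},
\begin{align}
U(t,x,\theta)&=\E\int_t^{t^h}f(s,X_s,\theta_s)ds+S_{t^h}(X_{t^h}),\label{block}\\
\pa_xU(t,x,\theta)&=\E\Big[\int_t^{t^h}\nabla X_s^\top\pa_xf(s,X_s,\theta_s)ds+\nabla X_{t^h}^\top\,p^{X_{t^h}}\Big].\label{blockx}
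\end{align}
Since $\theta$ is deterministic, the maps $(x,\theta)\mapsto X_s\in L^4$ and $(x,\theta)\mapsto\nabla X_s\in L^2$ are Lipschitz. Also, $p^\xi$ is pointwise bounded by the Lipschitz constant of $U$. This proves (D$_t$). An optimal control is obtained by using the maximizers of Lemma \ref{lem-static} successively at the times $t+h,t+2h,\dots$
\end{proof}

\subsection{A criterion for classical solutions}

\begin{theorem}\label{thm-crit}
Suppose that {\rm(C$_t$)} and {\rm(D$_t$)} hold with constants independent of $t$, and that:
\begin{itemize}
\item[\rm(S1)] $\pa_{xx}U$ exists and is continuous on $[0,T]\times\R^d\times\bA$;
\item[\rm(S2)] if $(t_n,x_n,\theta_n)$ converges and $\theta_n'=\theta_n$ outside a set of measure at most $\delta_n\to0$, then
\[
\pa_xU(t_n,x_n,\theta_n')-\pa_xU(t_n,x_n,\theta_n)=o(\sqrt{\delta_n}).
\]
\end{itemize}
Then the problem is well posed, $V=\hat V$, and
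\begin{equation}\label{derivs}
\pa_\mu V(t,\mu,X)=\pa_xU(t,X_t,\al^{t,\mu}),\qquad\pa_\omega\pa_\mu V(t,\mu,X)=\pa_{xx}U(t,X_t,\al^{t,\mu}).
\end{equation}
\end{theorem}

\begin{proof}
We define the spatial derivatives by \eqref{derivs}, and we define $\pa_tV:=-H(t,\mu,\pa_\mu V,\pa_\omega\pa_\mu V)$. We must identify $V$ and verify Definition \ref{def}. Note that $\pa_xU$ is jointly continuous, by \eqref{holder} and (D).

\emph{Step 1: the optimal control.} Work in the filtration generated by $X_{\cdot\wedge t}$ and the increments of $W$ after $t$. By Lemma \ref{lem-dpp},
\[
J(t,\mu,\al)\le\E^\mu U(t,X_t,\al)\le\hat V(t,\mu),
\]
and the last inequality is strict unless $\al=\al^{t,\mu}$ on $[t,t^h]$. Make this choice. For $r\in[t,t^h]$, the path $X_{[r,t^h]}$ is a function of $X_{[0,r]}$ and of the later increments of $W$, so $X_{\cdot\wedge t^h}$ is immersed. Lemmas \ref{lem-dpp} and \ref{lem-static}(iii) give
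\[
\hat V(t,\mu)=\E\int_t^{t^h}f(s,X_s,\al_s)ds+\hat V(t^h,\PP^{t,\mu,\al}).
\]
Iterating finitely many times produces a closed-loop control with reward $\hat V(t,\mu)$. Hence $V=\hat V$. Any optimal control must make the same choice on each successive interval, which proves uniqueness.

\emph{Step 2: properties (i) and (ii).} Property (i) is Lemma \ref{lem-static}(ii)--(iii), applied in the joint filtration of the coupling.

For (ii), \eqref{holder} shows that $\E^\mu U(t_n,X_{t_n},\al)\to\E^\mu U(t,X_t,\al)$ uniformly in $\al$. Thus $\al^{t_n,\mu}$ is a maximizing sequence at time $t$, and it converges to $\al^{t,\mu}$ in $L^2(ds\times\mu)$. By Lemma \ref{lem-static}, also $\al^{t_n,\mu_n}(X')-\al^{t_n,\mu}(X)\to0$ in $L^2(ds\times\pi_n)$. Since $\pa_xU$ and $\pa_{xx}U$ are bounded and continuous, the assertions on $V$ and its spatial derivatives follow.

By bicausality, the conditional expectations in $H$ may be taken in the joint filtration. Hence, with $p,q$ the spatial derivatives at $(t,\mu)$,
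\[
-\pa_tV(t_n,\mu_n)=\E^\mu\max_{a}\E^\mu[\cH(t,X_t,p,q,a)\,|\,\cG_{t_n+}]+o(1).
\]
If $t_n\ge t$, the right side tends to $H(t,\mu,p,q)$ by backward martingale convergence, which is uniform in $a$ by equicontinuity.

\emph{Step 3: a short time expansion.} Let $0<\delta\le t^h-t$ and $I_\delta:=(t^h,(t+\delta)^h]$. Put
\[
\bar U_\delta(x,\theta):=\sup\{U(t+\delta,x,\theta'):\ \theta'=\theta\text{ outside }I_\delta\}.
\]
Let $\zeta$ be an It\^o process on $[t,t+\delta]$ whose characteristics $\beta,c$ are bounded by a fixed constant. Let $\gamma\in\cC_t$, and let $\gamma'$ range over the delayed controls equal to $\gamma$ outside $I_\delta$. We claim that
\begin{equation}\label{exp}
\sup_{\gamma'}\E U(t+\delta,\zeta_{t+\delta},\gamma')=\E\bar U_\delta(\zeta_t,\gamma)+O(\delta),
\end{equation}
uniformly in $t$ and $\gamma$. We also claim the following refinement. If $t$ and $\zeta_t$ are fixed, and $\gamma\to\gamma^*$ in $L^2$ as $\delta\to0$, then the $O(\delta)$ term equals
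\begin{equation}\label{exp2}
\E\int_t^{t+\delta}\big(\beta_s\cdot p+\tfrac12c_s:q\big)ds+o(\delta),\qquad (p,q):=(\pa_xU,\pa_{xx}U)(t,\zeta_t,\gamma^*).
\end{equation}
Here $\beta$ and $c$ may depend on $\delta$.

To prove both claims, put $y=\zeta_{t+\delta}-\zeta_t$ and write
\[
U(t+\delta,\zeta_{t+\delta},\gamma')=U(t+\delta,\zeta_t,\gamma')+\pa_xU(t+\delta,\zeta_t,\gamma)\cdot y+\tfrac12q:yy^\top+\cR,
\]
taking $q=0$ for the first claim. As $A$ is bounded, $\gamma'-\gamma$ has norm at most $C\sqrt\delta$. So (D) gives $|\cR|\le C(\delta+|y|^2)$. In the situation of \eqref{exp2}, (S1) and (S2) show that $\cR/(\delta+|y|^2)\to0$ in probability, for any choice of $\gamma'$. Since $\E|y|^4\le C\delta^2$, we get $\E|\cR|=o(\delta)$.

The coefficients of $y$ and $yy^\top$ are $\cF_t$-measurable. The expectations of these two terms are therefore $O(\delta)$, and in the second situation they sum to \eqref{exp2}. Finally, every $\cF_t$-measurable choice of $\gamma'$ on $I_\delta$ is delayed. Hence $\sup_{\gamma'}\E U(t+\delta,\zeta_t,\gamma')=\E\bar U_\delta(\zeta_t,\gamma)$, and the claims follow.

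\emph{Step 4: the It\^o formula.} Let $\PP$ be as in (iii), let $t\ge t_0$, and put $v(s):=V(s,\PP)$. For $\gamma\in\cC_t$ define
\[
\phi(\gamma):=\E^\PP U(t,X_t,\gamma),\qquad\phi_\delta(\gamma):=\sup_{\gamma'}\E^\PP U(t+\delta,X_{t+\delta},\gamma').
\]
Then $v(t)=\max\phi$ and $v(t+\delta)=\sup\phi_\delta$.

Apply Step 3 twice: to $X$ under $\PP$, and to the state process started from $X_t$ with control $\gamma$. In the second case, Lemma \ref{lem-dpp} identifies the left side of \eqref{exp} with $\phi(\gamma)-\E\int_t^{t+\delta}f\,ds$. On subtracting, the terms $\bar U_\delta$ cancel. We obtain $|\phi_\delta-\phi|\le C\delta$, so $v$ is Lipschitz. Moreover, if $\gamma\to\gamma^*:=\al^{t,\PP}$ as $\delta\to0$, then
\begin{equation}\label{diff}
\phi_\delta(\gamma)-\phi(\gamma)=\E^\PP\int_t^{t+\delta}\big[\beta_s\cdot p+\tfrac12c_s:q-\cH(t,X_t,p,q,\gamma_s)\big]ds+o(\delta).
\end{equation}

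For a lower bound, use $v(t+\delta)-v(t)\ge\phi_\delta(\gamma^*)-\phi(\gamma^*)$. For $s\le t+\delta$ we have
\[
\E^\PP\cH(t,X_t,p,q,\gamma^*_s)\le\E^\PP\max_a\E^\PP[\cH(t,X_t,p,q,a)|\cG_{t+\delta}]=H(t,\PP,p,q)+o(1).
\]

For an upper bound, choose $\gamma^\delta$ with $\phi_\delta(\gamma^\delta)\ge v(t+\delta)-\delta^2$. The function $\phi_\delta$ does not depend on the control on $[t,t+\delta]$. We may therefore take $\gamma^\delta=\hat a$ on $(t,t+\delta]$, where $\hat a$ is $\cG_{t+}$-measurable and attains $H(t,\PP,p,q)$. Since $\phi(\gamma^\delta)\ge v(t)-C\delta$, Lemma \ref{lem-static}(i) gives $\gamma^\delta\to\gamma^*$. So \eqref{diff} applies in the inequality $v(t+\delta)-v(t)\le\phi_\delta(\gamma^\delta)-\phi(\gamma^\delta)+\delta^2$.

The two bounds agree, and
\[
v(t+\delta)-v(t)=\E^\PP\int_t^{t+\delta}\big(\beta_s\cdot p+\tfrac12c_s:q\big)ds-\delta H(t,\PP,p,q)+o(\delta).
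\]
At the Lebesgue points of $s\mapsto(\beta_s,c_s)\in L^1(\PP)$, this is the formula in (iii).
\end{proof}

\begin{remark}
If $T\le h$ and $X_0$ is constant, the controls are deterministic and $V(t,\mu)$ depends only on the law of $X_t$. Lemma \ref{lem-static}, with trivial $\sigma$-fields $\cG_s$, then applies to arbitrary couplings. So in the setting of \cite[Sections 2 and 3]{SZ}, the regularity holds for the ordinary distance $\mathcal W_2$.
\end{remark}

\section{Drift Control}\label{sec-drift}

Assumption \ref{as-1} is in force in this section, and $C$ does not depend on $h$. For $\theta\in\bA$, let $Q_{t,s}$ be the transition operators of the state equation with the deterministic control $\theta$. We use the classical estimates
\begin{equation}\label{bel}
\|D^jQ_{t,s}\varphi\|_\infty\le C(s-t)^{-(j-1)/2}\,{\rm Lip}(\varphi),\qquad j=1,2,3.
\end{equation}
They follow by iterating the Bismut--Elworthy--Li formula \cite{EL}, which needs no regularity in time. In particular, $C$ does not depend on $\theta$.

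\begin{lemma}\label{lem-drift}
Suppose that {\rm(C$_s$)} and {\rm(D$_s$)} hold for $s\ge t^h$, with $1+M(s)\le m(s)$ for a nonincreasing function $m\ge1$ on $[0,T]$. Then:

(a) $|\pa_xU(t,x,\theta)-\pa_xU(t,x,\theta')|\le Cm(t)\int_t^{t^h}|\theta_s-\theta_s'|ds$.

(b) {\rm(C$_t$)} holds with $\kappa=\lambda-Chm(t)$, if this number is positive.

(c) $\pa_{xx}U(t,\cdot,\theta)$ exists and is $\frac12$-H\"older with constant $Cm(t)$. Moreover,
\[
|\pa_{xx}U(t,x,\theta)|\le C+C\int_t^T(s-t)^{-1/2}m(s)ds .
\]
\end{lemma}

\begin{proof}
Put $\Delta:=\int_t^{t^h}|\theta'_s-\theta_s|ds\le\sqrt h\,\|\theta'-\theta\|_t$. Let $X^r$ be the state with control $\theta^r:=\theta+r(\theta'-\theta)$, for $r\in[0,1]$. The control enters only the drift, and it does so affinely. Hence, on $[t,t^h]$,
\[
\|\pa_rX^r_s\|_{L^4}+\|\pa_r\nabla X_s^r\|_{L^2}\le C\Delta,\qquad\|\pa_r^2X_s^r\|_{L^2}\le C\Delta^2 .
\]
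Now (a) follows from \eqref{blockx}. By \eqref{block}, the function $r\mapsto U(t,x,\theta^r)$ is $C^{1,1}$, and its second derivative is at most $-\lambda\|\theta'-\theta\|_t^2+Cm(t)\Delta^2$. This proves (b).

For (c), fix $\theta\in\bA$ and a partition $t=s_0<\dots<s_n=T$ with constant step $\delta\le h$. For the state started from $x$ at time $s_i$ with control $\theta$, put
\[
\varphi_i(x):=U(s_i,x,\theta)-\E\Big[\int_{s_i}^{s_{i+1}}f(s,X_s,\theta_s)ds+U(s_{i+1},X_{s_{i+1}},\theta)\Big].
\]
By Lemma \ref{lem-dpp},
\[
\varphi_i(x)=\sup_{\gamma'}\E\big[U(s_{i+1},X_{s_{i+1}},\gamma')-U(s_{i+1},X_{s_{i+1}},\theta)\big],
\]
where $\gamma'$ ranges over the delayed controls that differ from $\theta$ only on $(s_i^h,s_{i+1}^h]$. Thus $|\varphi_i|\le C\sqrt\delta$. By (a) at time $s_{i+1}$, each function under the supremum is $Cm(s_i)\delta$-Lipschitz in $x$. Hence so is $\varphi_i$.

Let $U^0$ be the reward of the deterministic control $\theta$ on all of $[t,T]$. Its derivatives in $x$ of orders one to three are bounded by $C$. Telescoping gives
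\[
U(t,\cdot,\theta)=U^0+\varphi_0+\sum_{i=1}^{n-1}Q_{t,s_i}\varphi_i .
\]
By \eqref{bel}, the Hessian of the sum is bounded by
\[
C\sum_{i\ge1}\delta(s_i-t)^{-1/2}m(s_i)\le C\int_t^T(s-t)^{-1/2}m(s)ds.
\]
Interpolating between $j=2$ and $j=3$ bounds the $\frac12$-H\"older constant of this Hessian by the same expression with exponent $-3/4$, which is still integrable. Let $n\to\infty$. Since $\varphi_0\to0$ uniformly, (c) follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proposition}\label{prop-drift}
Under Assumption \ref{as-1}, if {\rm(C$_t$)} holds for all $t$ with a common $\kappa$, then the problem is well posed.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-block} and induction over finitely many intervals, (D$_t$) holds with constants independent of $t$. Apply Lemma \ref{lem-drift} with a constant $m$. Part (a) gives (S2). By part (c), the Hessians $\pa_{xx}U(t,\cdot,\theta)$ are bounded and equicontinuous. Together with the joint continuity of $U$, this gives (S1). Theorem \ref{thm-crit} applies.
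\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small} under Assumption \ref{as-1}]
Let $m(s):=Ke^{K(T-s)}$, with $K\ge1+\|D^2g\|_\infty$. Suppose that for $s\ge T-kh$ the conditions (C$_s$) and (D$_s$) hold, with $\kappa=\lambda/2$ and $1+M(s)\le m(s)$. This is true for $k=0$.

Let $t\ge T-(k+1)h$. If $Chm(0)\le\lambda/2$, Lemma \ref{lem-drift} gives (C$_t$) with $\kappa=\lambda/2$. It also gives (D$_t$) with
\[
\Lambda\le C+Cm(t)\int_0^\infty r^{-1/2}e^{-Kr}dr\le\frac{Cm(t)}{\sqrt K},\qquad\Lambda'\le C\sqrt h\,m(t).
\]
Hence $1+M(t)\le m(t)\big[CK^{-1/2}+Chm(0)\big]$. Choose first $K$ large and then $h_0$ small, so that the bracket is at most $1$. The induction closes, and Proposition \ref{prop-drift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-concave}]
The state is an affine function of the control. So the reward plus $\frac\lambda2\|\al\|_t^2$ is concave in $\al$. Maximizing over the part of $\al$ after $t^h$ preserves concavity, which gives (C$_t$) with $\kappa=\lambda$. Proposition \ref{prop-drift} applies.
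\end{proof}

\section{Drift and Volatility Control}\label{sec-vol}

Assumption \ref{as-2} is in force in this section, and $h\le1$. We work on the Wiener space and write $\E_s=\E[\,\cdot\,|\cF_s]$. There may be no smoothing now, so we compare with the problem without delay. Put
\[
\ell(t,x,a):=-\pa_tu-\cH(t,x,Du,D^2u,a).
\]
This function is smooth and nonnegative. It satisfies $\pa_{aa}\ell\ge\lambda I$ and vanishes at $a=a^*(t,x)$. By the implicit function theorem, $a^*$ is smooth. By It\^o's formula,
\[
\Phi(t,x,\theta):=u(t,x)-U(t,x,\theta)=\inf_\al\cJ(t,x,\al),\qquad\cJ(t,x,\al):=\E\int_t^T\ell(s,X_s,\al_s)ds,
\]
where $\al$ ranges over the controls in the definition of $U$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem-ell}
Omit the time variable. For $z=(x,a)$ and $z'=(x',a')$, put $e=a-a^*(x)$, $e'=a'-a^*(x')$ and $B(z,z'):=\ell(z')-\ell(z)-D\ell(z)\cdot(z'-z)$. Then $|D\ell(z)|\le C|e|$, and
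\[
\tfrac\lambda8|e'-e|^2-C|e||x'-x|^2\le B(z,z')\le C|e'-e|^2+C|e||x'-x|^2 .
\]
\end{lemma}

\begin{proof}
The first bound holds because $D\ell$ vanishes on the graph of $a^*$. Taylor's formula and Young's inequality give the two-sided bound with $C|x'-x|^2$ in place of $C|e||x'-x|^2$. This settles the case $|e|>\rho$.

If $|e|\le\rho$, then $z'':=(x',a^*(x')+e)$ lies in $\R^d\times A$, and
\[
B(z,z')=B(z,z'')+[\pa_a\ell(z'')-\pa_a\ell(z)]\cdot(e'-e)+B(z'',z').
\]
The last term lies between $\frac\lambda2|e'-e|^2$ and $C|e'-e|^2$. The functions $\psi(x):=\ell(x,a^*(x)+e)$ and $x\mapsto\pa_a\ell(x,a^*(x)+e)$ vanish identically when $e=0$, so their derivatives are $O(|e|)$. The middle term is therefore at most $C|e||x'-x||e'-e|$ in absolute value. Finally,
\[
B(z,z'')=\big[\psi(x')-\psi(x)-D\psi(x)(x'-x)\big]-\pa_a\ell(z)\cdot\big[a^*(x')-a^*(x)-Da^*(x)(x'-x)\big],
\]
which is $O(|e||x'-x|^2)$. Young's inequality completes the proof.
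\end{proof}

Let $\al$ be optimal for $(t,x,\theta)$, with state $X$. Put $L(s,x,a,y,z):=\ell+b\cdot y+\sigma:z$, and consider the adjoint equation
\[
-dY_s=\pa_xL(s,X_s,\al_s,Y_s,Z_s)ds-Z_sdW_s,\qquad Y_T=0 .
\]
It is linear with bounded coefficients, so $\E\int_t^T(|Y_s|^2+|Z_s|^2)ds\le C$. A subscript $s$ on a derivative of $L$ means evaluation along $(X,\al,Y,Z)$.

For another pair $(x',\al')$ with state $X'$, write $\Delta x=x'-x$, $\Delta\al=\al'-\al$ and $\Delta X=X'-X$. It\^o's formula for $Y\cdot\Delta X$ gives
\begin{equation}\label{ident}
\cJ(t,x',\al')-\cJ(t,x,\al)=\E[Y_t]\cdot\Delta x+\E\int_t^T\big(\pa_aL_s\cdot\Delta\al_s+\cR_s\big)ds.
\end{equation}
Here $\cR_s$ is the remainder in the first order Taylor expansion of $L(s,\cdot,\cdot,Y_s,Z_s)$ from $(X_s,\al_s)$ to $(X_s',\al_s')$. Convex perturbations of $\al$ yield the usual necessary condition
\begin{equation}\label{foc}
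\E_{s-h}[\pa_aL_s]\cdot(a-\al_s)\ge0\quad\text{for all }a\in A,\ \text{a.e.\ on }(t^h,T]\times\Omega .
\end{equation}

Let $\eps(s):=K\sqrt h\,e^{K(T-s)}$, with $K\ge1$ to be chosen. Until the end of Proposition \ref{prop-ind}, the constant $C$ does not depend on $K$ or $h$. Note that
\begin{equation}\label{epsK}
\sqrt h\le\eps(t)/K,\qquad\int_t^T\eps(s)ds\le\eps(t)/K .
\end{equation}
We shall propagate the following condition.
\begin{itemize}
\item[(E$_s$)] For all $\theta$, the function $\pa_x\Phi(s,\cdot,\theta)$ is bounded by $\eps(s)$ and is $\eps(s)$-Lipschitz.
\end{itemize}

\begin{lemma}\label{lem-Z}
If {\rm(D$_s$)} holds at a time $s\ge t$, then $Y_s=\pa_x\Phi(s,X_s,\al)$. If {\rm(D$_s$)} holds uniformly on an interval $[t_1,T]\subset[t,T]$ and {\rm(E$_s$)} holds there, then $|Y_s|+|Z_s|\le C\eps(s)$ a.e.\ on $[t_1,T]\times\Omega$.
\end{lemma}

\begin{proof}
Restart the state from $X_s+r\eta$ at time $s$, where $\eta\in\R^d$, and keep the control $\al$. By Lemma \ref{lem-dpp}, the conditional cost on $[s,T]$ is at least $\Phi(s,X_s+r\eta,\al)$. By optimality, equality holds at $r=0$. The derivative of this cost at $r=0$ is $Y_s\cdot\eta$. This proves the first assertion and the bound on $Y$.

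To bound $Z$, compare $Y_{s+\delta}=\pa_x\Phi(s+\delta,X_{s+\delta},\al)$ with the $\cF_s$-measurable variable $\pa_x\Phi(s+\delta,X_s,\al_{\cdot\wedge s^h})$. This gives
\[
\Big(\frac1\delta\E_s|Y_{s+\delta}-\E_sY_{s+\delta}|^2\Big)^{1/2}\le C\eps(s)+\Lambda'\Big(\frac1\delta\E_s\int_{s^h}^{(s+\delta)^h}|\al_r-\al_{s^h}|^2dr\Big)^{1/2}.
\]
Let $\delta\to0$, and apply Lebesgue's differentiation theorem for $L^2(\Omega)$-valued functions. For a.e.\ $s$, the left side tends to $|Z_s|$ and the last term tends to $0$, both in $L^2$.
\end{proof}

\subsection{The backward induction}

\begin{proposition}\label{prop-ind}
There are $K$, $h_0$ and $\kappa>0$ such that, for $h\le h_0$, the conditions {\rm(C$_t$)}, {\rm(D$_t$)} and {\rm(E$_t$)} hold uniformly in $t$. An optimal control $\al$ for $(t,x,\theta)$ exists. On $(t^h,T]$ it stays at distance at least $\rho/2$ from the boundary of $A$, and it satisfies $\E_{s-h}[\pa_aL_s]=0$. For all $(x',\theta')$ and all delayed $\al'$ equal to $\theta'$ on $[t,t^h]$,
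\begin{equation}\label{growth}
\cJ(t,x',\al')\ge\Phi(t,x,\theta)+Y_t\cdot\Delta x+\int_t^{t^h}\E[\pa_aL_s]\cdot(\theta'_s-\theta_s)ds+\frac\kappa2\E\int_t^T|\Delta\al_s|^2ds-C|\Delta x|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Below we require $\eps(0)$ to be smaller than a constant that depends only on the data. Once $K$ is fixed, this is achieved by taking $h_0$ small.

Suppose that (C), (D), (E) hold on $[T-kh,T]$, as they do for $k=0$. Let $t\ge T-(k+1)h$. By Lemma \ref{lem-block}, (D) holds uniformly on $[T-(k+1)h,T]$, and an optimal $\al$ exists. By Lemma \ref{lem-Z}, $Y_t=\pa_x\Phi(t,x,\theta)$, and
\begin{equation}\label{YZ}
|Y_s|+|Z_s|\le C\eps(s)
\end{equation}
for $s\ge t^h$.

\emph{Step 1: the optimal control is close to $a^*$.} For $s>t^h$, put $\bar a_s:=a^*(s,X_{s-h})$. We have $\E_{s-h}|X_s-X_{s-h}|\le C\sqrt h\le C\eps(s)$. Together with \eqref{YZ}, this gives
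\[
\E_{s-h}[\pa_aL_s]=\pa_a\ell(s,X_{s-h},\al_s)+O(\eps(s)).
\]
Take $a=\bar a_s$ in \eqref{foc}. By strong convexity,
\[
\lambda|\al_s-\bar a_s|^2\le\pa_a\ell(s,X_{s-h},\al_s)\cdot(\al_s-\bar a_s)\le C\eps(s)|\al_s-\bar a_s| .
\]
Hence $|\al_s-\bar a_s|\le C\eps(s)\le\rho/2$. So $\al_s$ is interior, and $\E_{s-h}[\pa_aL_s]=0$. With $e_s:=\al_s-a^*(s,X_s)$, we also obtain
\begin{equation}\label{e}
|e_s|\le C\eps(s)+C|X_s-X_{s-h}|,\qquad s>t^h .
\end{equation}
On $[t,t^h]$ we use only $|e_s|\le C$. Since $Y_t=\E\int_t^T\nabla X_s^\top\pa_x\ell\,ds$ and $|\pa_x\ell|\le C|e_s|$, \eqref{epsK} gives
\begin{equation}\label{Yt}
|Y_t|\le C\eps(t)/K .
\end{equation}

\emph{Step 2: the remainder.} For a competitor $(x',\al')$, put $e'_s:=\al_s'-a^*(s,X_s')$ and $N:=\E\int_t^T|e'_s-e_s|^2ds$. Since $|\Delta\al|\le|e'-e|+C|\Delta X|$, Gronwall's lemma gives
\begin{equation}\label{gron}
\sup_s\E|\Delta X_s|^2+\E\int_t^T|\Delta\al_s|^2ds\le C(|\Delta x|^2+N).
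\end{equation}
For $s>t^h$, both controls on $[s-h,s]$ are $\cF_{s-h}$-measurable. Consequently,
\[
\big(\E_{s-h}|\Delta X_s|^4\big)^{1/2}\le C\Big(|\Delta X_{s-h}|^2+\int_{s-h}^s|\Delta\al_r|^2dr\Big).
\]
The conditional Cauchy--Schwarz inequality then gives $\E[|X_s-X_{s-h}||\Delta X_s|^2]\le C\sqrt h(|\Delta x|^2+N)$. Combining this with \eqref{e}, \eqref{gron} and \eqref{epsK}, we obtain
\begin{equation}\label{r1}
\E\int_t^T|e_s||\Delta X_s|^2ds\le C\frac{\eps(t)}K(|\Delta x|^2+N).
\end{equation}

The contribution of $b\cdot Y+\sigma:Z$ to $\cR_s$ is at most $C(|Y_s|+|Z_s|)(|\Delta X_s|^2+|\Delta\al_s|^2)$ in absolute value. Suppose that either $\theta'=\theta$, or \eqref{YZ} holds on all of $[t,T]$. We claim that
\begin{equation}\label{r2}
\E\int_t^T(|Y_s|+|Z_s|)(|\Delta X_s|^2+|\Delta\al_s|^2)ds\le C\frac{\eps(t)}K|\Delta x|^2+C\eps(t)N .
\end{equation}
Wherever \eqref{YZ} holds, this follows from \eqref{gron}, \eqref{epsK} and $|\Delta\al|\le|e'-e|+C|\Delta X|$. If $\theta'=\theta$, then on $[t,t^h]$ we have $\Delta\al=0$ and $\E|\Delta X_s|^4\le C|\Delta x|^4$. By the Cauchy--Schwarz inequality, that interval contributes at most $C\sqrt h|\Delta x|^2$. This proves \eqref{r2}.

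In either case, Lemma \ref{lem-ell}, \eqref{r1} and \eqref{r2} give, for $\eps(0)$ small,
\begin{equation}\label{two}
\frac\lambda{16}N-C\frac{\eps(t)}K|\Delta x|^2\le\E\int_t^T\cR_sds\le CN+C\frac{\eps(t)}K|\Delta x|^2 .
\end{equation}

\emph{Step 3: proof of {\rm(E$_t$)}.} Take $\theta'=\theta$. By Step 1, the term $\pa_aL\cdot\Delta\al$ in \eqref{ident} has zero expectation. The lower bound in \eqref{two} therefore gives
\[
\Phi(t,x',\theta)-\Phi(t,x,\theta)-Y_t\cdot\Delta x\ge-C\frac{\eps(t)}K|\Delta x|^2.
\]
For the opposite inequality, define a competitor successively on intervals of length $h$ by
\[
\al_s':=\al_s+a^*(s,X'_{s-h})-a^*(s,X_{s-h}),\qquad s>t^h .
\]
It is delayed, and it is $A$-valued by Step 1. Since $|\Delta\al_s|\le C|\Delta X_{s-h}|$, we have $\E|\Delta X_s|^4\le C|\Delta x|^4$ and $\E|\Delta X_s-\Delta X_{s-h}|^2\le Ch|\Delta x|^2$. Moreover, for $s>t^h$,
\[
|e'_s-e_s|\le C|\Delta X_s-\Delta X_{s-h}|+C|\Delta X_{s-h}|\big(|X_s-X_{s-h}|+|X'_s-X'_{s-h}|\big),
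\]
while $|e_s'-e_s|\le C|\Delta X_s|$ on $[t,t^h]$. Hence $N\le Ch|\Delta x|^2$, and the upper bound in \eqref{two} yields
\[
|\Phi(t,x',\theta)-\Phi(t,x,\theta)-\pa_x\Phi(t,x,\theta)\cdot\Delta x|\le C\frac{\eps(t)}K|\Delta x|^2 .
\]
This holds for all $x,x'$, so $\pa_x\Phi(t,\cdot,\theta)$ is $2C\eps(t)/K$-Lipschitz. With \eqref{Yt}, we obtain (E$_t$) as soon as $K\ge2C$. This fixes $K$.

\emph{Step 4: proof of {\rm(C$_t$)}.} Now (E) is known on all of $[T-(k+1)h,T]$. By Lemma \ref{lem-Z}, \eqref{YZ} holds on all of $[t,T]$, so \eqref{two} holds for arbitrary $\theta'$. Together with \eqref{ident} and \eqref{gron}, this gives \eqref{growth}. Taking $x'=x$ and minimizing over $\al'$ shows that $\Phi(t,x,\cdot)$ is $\kappa$-strongly convex for $\|\cdot\|_t$. This is (C$_t$), and the induction is complete.
\end{proof}

\subsection{The second derivative}

\begin{proof}[Proof of Theorem \ref{thm-small} under Assumption \ref{as-2}]
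Fix $h\le h_0$. To apply Theorem \ref{thm-crit}, it remains to check (S1) and (S2) for $\Phi$.

\emph{Step 1: stability.} By \eqref{growth}, the optimal control is unique. Use the competitor equal to $\theta'$ on $[t,t^h]$ and to $\al$ afterwards. By \eqref{ident} and \eqref{two}, $\Phi(t,x',\theta')$ is at most the first three terms on the right of \eqref{growth} plus $C(|\Delta x|^2+\|\theta'-\theta\|_t^2)$. Comparing with \eqref{growth}, we see that the optimal control is Lipschitz in $(x,\theta)$, with values in $L^2(ds\times\PP)$. Since $Y$ and $Z$ are bounded, the same is true of $(X,Y,Z)$.

Next let $(t_n,x_n,\theta_n)\to(t,x,\theta)$, with optimal controls $\al^n$. The control equal to $\theta$ on $[t,t^h]$ and to $\al^n$ afterwards has cost tending to $\Phi(t,x,\theta)$. By \eqref{growth}, it converges to $\al$. Hence $(X^n,\al^n,Y^n,Z^n)\to(X,\al,Y,Z)$ in measure on $(t,T]\times\Omega$.

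\emph{Step 2: linearization.} In addition, let $r_n\downarrow0$ and $\eta\in\R^d$. Let $\theta_n'\in\bA$ be such that $(\theta_n'-\theta_n)/r_n\to0$ weakly in $L^2$. We claim that
\begin{equation}\label{strict}
\frac{\pa_x\Phi(t_n,x_n+r_n\eta,\theta_n')-\pa_x\Phi(t_n,x_n,\theta_n)}{r_n}\longrightarrow\Gamma(t,x,\theta)\eta ,
\end{equation}
for a matrix $\Gamma$ that depends only on $(t,x,\theta)$.

Consider the differences of the two optimal quadruples, divided by $r_n$. By Step 1 they are bounded in $L^2$. By the mean value theorem they solve linear equations whose coefficients are bounded and converge in measure. Stochastic integrals and conditional expectations are weakly continuous in $L^2$. So every weak limit $(\hat X,\hat\al,\hat Y,\hat Z)$ solves
\begin{align*}
d\hat X&=(\pa_xb\,\hat X+\pa_ab\,\hat\al)ds+(\pa_x\sigma\,\hat X+\pa_a\sigma\,\hat\al)dW,\qquad\hat X_t=\eta,\\
-d\hat Y&=(\pa_{xx}L\,\hat X+\pa_{xa}L\,\hat\al+\pa_xb^\top\hat Y+\pa_x\sigma^\top\hat Z)ds-\hat ZdW,\qquad\hat Y_T=0,\\
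0&=\E_{s-h}\big[\pa_{ax}L\,\hat X+\pa_{aa}L\,\hat\al+\pa_ab^\top\hat Y+\pa_a\sigma^\top\hat Z\big]\quad\text{on }(t^h,T],
\end{align*}
where $\hat\al$ is delayed and vanishes on $[t,t^h]$. The coefficients are evaluated along $(X,\al,Y,Z)$.

This system has at most one solution. Indeed, if $\eta=0$, It\^o's formula for $\hat X\cdot\hat Y$ gives
\[
\mathcal Q(\hat\al):=\E\int_t^TD^2_{(x,a)}L_s\big[(\hat X_s,\hat\al_s),(\hat X_s,\hat\al_s)\big]ds=0 .
\]
On the other hand, for any bounded delayed $\hat\al$ vanishing on $[t,t^h]$, the control $\al+r\hat\al$ is admissible for small $r$. Apply \eqref{ident} and \eqref{growth} to it, divide by $r^2$ and let $r\to0$. This gives $\mathcal Q(\hat\al)\ge\kappa\E\int_t^T|\hat\al_s|^2ds$, and the inequality extends to square integrable $\hat\al$ by density. Hence $\hat\al=0$, and the whole solution vanishes.

Thus the weak limit is unique and is linear in $\eta$. By Lemma \ref{lem-Z}, the quotient in \eqref{strict} is the expected integral over $[t_n,T]$ of the driver of the backward difference equation. It therefore converges to $\E\hat Y_t$, which proves \eqref{strict}.

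\emph{Step 3: conclusion.} Take $\theta_n'=\theta_n$ in \eqref{strict}. Constant sequences $(t_n,x_n,\theta_n)$ show that $\Gamma$ is the derivative of $\pa_x\Phi$ in $x$. For a general convergent sequence, choose $r_n$ so small that the quotient is within $1/n$ of $\Gamma(t_n,x_n,\theta_n)\eta$. This shows that $\Gamma$ is continuous, so (S1) holds.

For (S2), take $\eta=0$ and $r_n=\sqrt{\delta_n}$. Then $(\theta_n'-\theta_n)/r_n$ is bounded in $L^2$ and is supported on sets of vanishing measure, so it tends weakly to $0$. Thus \eqref{strict} gives (S2), and the problem is well posed by Theorem \ref{thm-crit}.

The second estimate in \eqref{rates} follows from \eqref{derivs} and (E$_t$). For the first, use the control $a^*(s,X_{s-h})$ after $t^h$. Since $0\le\ell\le C|e|^2$, this gives $0\le\Phi\le Ch$.
\end{proof}

\section{The Quadratic Example}\label{sec-quad}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
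\emph{Step 1: computation of $U$.} We show that
\begin{equation}\label{Uquad}
U(t,x,\theta)=w\Big(t,x+\int_t^{t^h}\theta_sds\Big)-\frac12\|\theta\|_t^2 .
\end{equation}
This is immediate for $t\ge T-h$. For $t<T-h$, the predictor $\Xi_s:=X_s+\int_s^{s+h}\al_rdr$ is adapted, and
\[
d\Xi_s=\al_{s+h}ds+dW_s\quad\text{on }[t,T-h],\qquad X_T=\Xi_{T-h}+W_T-W_{T-h}.
\]
We thus have a standard control problem on $[t,T-h]$ with terminal reward $P_hg$. By the Cole--Hopf formula, $w$ solves its HJB equation $\pa_tw+\frac12\Delta w+\frac12|Dw|^2=0$. Moreover $|Dw|\le\|Dg\|_\infty\le R$, so the control $\al_{s+h}=Dw(s,\Xi_s)$ is admissible and optimal. This proves \eqref{Uquad}.

The optimal control just found is closed-loop, because $W$ can be recovered from $X$ and the past controls. Hence, for $t<T$ and $\tau=\tau(t)$,
\begin{equation}\label{hopf}
v(x):=V(t,\delta_x)=\max_\theta U(t,x,\theta)=\max_{y\in\R^d}\Big[w(t,y)-\frac{|y-x|^2}{2\tau}\Big].
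\end{equation}
The constraint plays no role here, since every maximizer satisfies $|y-x|=\tau|Dw(t,y)|\le\tau R$.

\emph{Step 2: sufficiency.} We have $|\int_t^{t^h}\vartheta_sds|^2\le\tau(t)\|\vartheta\|_t^2$ for all $\vartheta\in L^2$, and $\chi\ge0$. If $\chi<1$, then \eqref{Uquad} gives (C$_t$) with $\kappa=1-\chi$. Proposition \ref{prop-drift} applies.

\emph{Step 3: necessity.} Suppose that the function $v$ in \eqref{hopf} is differentiable. It is semiconvex, hence $C^1$. Every maximizer $y$ satisfies $Dv(x)=(y-x)/\tau=Dw(t,y)$. So the maximizer is unique and equals $y(x)=x+\tau Dv(x)$.

This map is continuous and stays at bounded distance from the identity. By Brouwer's theorem it is onto, and its inverse is $\psi(y):=y-\tau Dw(t,y)$. Every $y$ is thus a maximizer for some $x$, and the second order condition gives
\[
D\psi=I-\tau D^2w(t,\cdot)\ge0\quad\text{on }\R^d .
\]
If $\chi>1$, this fails for some $t$, which proves the last assertion of the theorem.

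Finally, suppose that a classical solution exists. It equals $V$ by Proposition \ref{prop-verif}. The coupling of two Dirac masses is bicausal. So Definition \ref{def}(i) shows that $v$ is differentiable and that $Dv$ is Lipschitz, with a constant $C$ independent of $t$. Then $y(\cdot)$ is $(1+hC)$-Lipschitz, and $|\psi(y)-\psi(y')|\ge|y-y'|/(1+hC)$. As $D\psi$ is symmetric and nonnegative, it follows that $D\psi\ge(1+hC)^{-1}I$. Therefore $\chi\le hC/(1+hC)<1$.
\end{proof}

\begin{remark}
(i) Differentiating the formula for $w$ gives $D^2w\le(\|D^2g\|_\infty+\|Dg\|_\infty^2)I$. So in this model every delay $h<(\|D^2g\|_\infty+\|Dg\|_\infty^2)^{-1}$ is allowed, for all horizons at once.

(ii) Let $d=1$, $g=-k\cos x$ and $R>k>0$. Both Assumptions \ref{as-1} and \ref{as-2} hold. With $\tau=h\wedge T$, we have $\chi\ge k\tau e^{-\tau/2}$. So for any $h$ and $T$ there is no classical solution once $k$ is large, and the restriction on the delay in Theorem \ref{thm-small} cannot be dropped. When $T\le h$, the exact condition for a classical solution is $k\max_{0\le\tau\le T}\tau e^{-\tau/2}<1$.

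(iii) Strong concavity in the control cannot be dropped either. Take $d=1$, $A=[-1,1]$, $b=a$, $\sigma=1$, $f=0$ and $g=-\cos x$. For small $\tau\le h$ and small $|x|$,
\[
V(T-\tau,\delta_x)=-e^{-\tau/2}\cos(|x|+\tau),
\]
which is not differentiable at $x=0$. For these data, no positive delay admits a classical solution.
\end{remark}

\end{document}
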